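\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\E}{\mathbb E}

\title{On drawings of $K_n$ having nearly the fewest crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crossing number of $K_n$ is now known to be the Harary--Hill number $Z(n)$. We prove a stability version of this theorem, with an explicit additional term in the lower bound. A good drawing has $Z(n)+o(n^4)$ crossings if and only if, in almost every triangle, the three vertices agree on which side has the smaller angle. Equivalently, apart from $o(n^4)$ exceptions, its crossings are those of an almost balanced rank~3 chirotope. In such a drawing almost every $K_5$ is convex.
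\end{abstract}

\section{Introduction and drawings of $K_4$}

For a drawing $D$ of a graph $G$ in the oriented sphere, $\crn(D)$ denotes the number of crossings in $D$. The minimum of $\crn(D)$ is the \emph{crossing number} $\crn(G)$. It is attained by a \emph{good} drawing: one in which two edges share at most one point, either a common end or a crossing, and no three edges cross at one point. All our drawings are good. Set
\[
Z(n)=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor .
\]
McQuillan, Pan, and Richter \cite{mpr} proved that $\crn(K_{13})\ge219$. This was raised to 223 in \cite{small} and to $Z(13)=225$ by Aichholzer \cite{aich}. Recently the whole Harary--Hill conjecture was proved; see \cite{balko,salazar} for expositions.

\begin{theorem}[OpenAI \cite{hill}]\label{th:hill}
For every $n\ge1$, $\crn(K_n)=Z(n)$.
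\end{theorem}

The bound $Z(n)$ has since been extended to the independent odd crossing number \cite{ss} and to a weighted count in rotation systems \cite{salazar}.

Our purpose is to strengthen Theorem \ref{th:hill} by estimating the deficiency $\delta(D)=\crn(D)-Z(n)$ used in \cite{mpr}. Many different drawings have $\delta(D)=o(n^4)$, among them the spherical drawings of Moon \cite{moon}, Mohar \cite{mohar}, and Streltsova and Wagner \cite{sw}. We determine exactly which drawings do.

Let $V$ be the vertex set of $K_n$. Put $\rho_v(x,y,z)=1$ if the edges $vx,vy,vz$ leave $v$ in this counterclockwise cyclic order, and $\rho_v(x,y,z)=-1$ otherwise. All such symbols are zero if a vertex is repeated. Let
\[
\Lambda_v(x,y)=\sum_z\rho_v(x,y,z),\qquad \sigma_v(x,y)=\operatorname{sign}\Lambda_v(x,y).
\]
Thus $\sigma_v(x,y)=1$ when the counterclockwise angle from $vx$ to $vy$, measured by counting edges, is less than a half-turn. The \emph{signs} of a triangle $abc$ at $a$, $b$, and $c$ are $\sigma_a(b,c)$, $\sigma_b(c,a)$, and $\sigma_c(a,b)$. Each says on which side of the triangle the angle at that vertex is smaller. The triangle is \emph{mixed} if both $1$ and $-1$ occur among its signs.

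A drawing is \emph{convex} if every triangle has a closed side that contains the edge $xy$ whenever it contains $x$ and $y$. Arroyo, McQuillan, Richter, and Salazar \cite{amrs} gave evidence that optimal drawings are convex; see also \cite{ars}.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that the following hold for every good drawing $D$ of $K_n$ and every $\varepsilon>0$.
\begin{enumerate}
\item If $D$ has at least $\varepsilon n^3$ mixed triangles, then
\[
\crn(D)\ge Z(n)+\exp(-C\varepsilon^{-24})\,n^4-n^3 .
\]
\item If $D$ has at least $\varepsilon n^5$ non-convex $K_5$'s, then
\[
\crn(D)\ge Z(n)+\exp(-C\varepsilon^{-4})\,n^4-n^3 .
\]
\item If $D$ has at most $\varepsilon n^3$ mixed triangles, then $\crn(D)\le Z(n)+3\varepsilon n^4+Cn^3$.
\end{enumerate}
\end{theorem}

There is also a global description. By a \emph{chirotope} on $V$ we mean a uniform chirotope of rank 3 (see \cite[Sections 3.5--3.6]{om}). This is an alternating map $\chi$ from triples of distinct vertices to $\{1,-1\}$ such that, for each $v$, there are vectors $u_x\in\mathbb R^2$, $x\ne v$, with $\chi(v,x,y)=\operatorname{sign}\det(u_x,u_y)$. Two disjoint pairs $ab$ and $cd$ \emph{cross in $\chi$} if
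\begin{equation}\label{eq:chicross}
\chi(a,b,d)=\chi(b,a,c)=\chi(c,d,a)=\chi(d,c,b).
\end{equation}
When $\chi$ records the orientations of triples of points on the sphere, this says that the shortest arcs $ab$ and $cd$ cross. The \emph{imbalance} of an alternating map $\varphi$ is
\[
B(\varphi)=\sum_{x,y}\Big|\sum_z\varphi(x,y,z)\Big| .
\]

\begin{theorem}\label{th:structure}
For good drawings $D_n$ of $K_n$ with $n\to\infty$, the following are equivalent:
\begin{enumerate}
\item $\crn(D_n)=Z(n)+o(n^4)$;
\item $D_n$ has $o(n^3)$ mixed triangles; and
\item there are chirotopes $\chi_n$ with $B(\chi_n)=o(n^3)$ such that only $o(n^4)$ pairs of edges cross in exactly one of $D_n$ and $\chi_n$.
\end{enumerate}
\end{theorem}

We begin with four vertices. Put $J(ab,cd)=1$ if the directed edge $cd$ crosses the directed edge $ab$ from right to left, $J(ab,cd)=-1$ if it crosses from left to right, and $J(ab,cd)=0$ otherwise. Reversing an edge, or exchanging the two edges, changes the sign of $J$. Put $\lambda_d(abc)=1$ or $-1$ according as $d$ is on the left or the right of the directed triangle $abc$.

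The next lemma restates the known classification of the drawings of $K_4$; compare \cite[Table 1]{salazar}. Its last part is the link between rotations and crossings used by Kleitman \cite{kleitman} and Woodall \cite{woodall}.

\begin{lemma}\label{lm:four}
For distinct vertices $a,b,c,d$, let
\[
r_a=\rho_a(b,c,d),\quad r_b=\rho_b(a,d,c),\quad r_c=\rho_c(a,b,d),\quad r_d=\rho_d(a,c,b).
\]
These vertices span at most one crossing, and:
\begin{enumerate}
\item $r_ar_br_cr_d=1$ and $4J(ab,cd)=r_c+r_d-r_a-r_b$;
\item $2J(ab,cd)=\lambda_d(abc)+\rho_c(a,b,d)$; and
\item $2J(ac,bd)-2J(ad,bc)=\rho_a(b,c,d)+\rho_b(a,c,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to homeomorphism, $K_4$ has two good drawings in the sphere, having zero and one crossings. In the first, with $\lambda_d(abc)=1$, we have $(r_a,r_b,r_c,r_d)=(-1,-1,-1,-1)$. In the second, with $J(ab,cd)=1$, we have $(r_a,r_b,r_c,r_d)=(-1,-1,1,1)$ and $\lambda_d(abc)=1$. Reflecting the drawing, or listing the vertices in another order, multiplies the numbers attached to the four vertices by a common sign. This proves (1).

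In both of these drawings $2\lambda_d(abc)=r_d-r_a-r_b-r_c$. The two sides of this equation are alternating in $a,b,c$ and change sign under reflection, so it always holds. With (1), it gives (2). For (3), apply (1) to each term on the left.
\end{proof}

We will often use (1) in the form
\begin{equation}\label{eq:J}
4J(vx,wy)=\rho_v(x,y,w)+\rho_x(y,v,w)-\rho_y(v,x,w)+\rho_w(v,x,y).
\end{equation}

Until Section \ref{sec:end}, we assume $n=2k\ge4$. Then $\sigma_v(x,y)\ne0$ for distinct $v,x,y$. A crossing can be labelled $(vx,wy)$ in eight ways. We call it \emph{skew} if $J(vx,wy)\ne\sigma_v(x,y)$ for at least one of them. Thus, for every labelling $(ab,cd)$ of a crossing that is not skew,
\begin{equation}\label{eq:straight}
J(ab,cd)=\sigma_a(b,d)=\sigma_b(d,a).
\end{equation}
In particular, the signs at $a$ and $b$ agree in each of the triangles $abc$ and $abd$.

In Sections \ref{sec:stars} and \ref{sec:rank} we show that a drawing with small deficiency has few skew crossings. In Section \ref{sec:mixed} we show that it then has few mixed triangles. All implied constants are absolute, $t^+=\max\{t,0\}$, and $\E$ is the average over independent uniformly chosen vertices.

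\section{Pairs of vertices whose stars cross often}\label{sec:stars}

Let $s(v,w)$ be the number of ordered pairs $(x,y)$ with $J(vx,wy)\ne0$, so that $\sum_{v,w}s(v,w)=8\crn(D)$. If $w$ is a duplicate of $v$, then $s(v,w)$ is at least about $n^2/4$. A drawing need not contain anything like a duplicated vertex. In this section we show that, nevertheless, many pairs satisfy nearly the same inequality.

Given a partition of $V$ into $q$ classes, a \emph{linked pair} $(v,w)$ is obtained by choosing $v$ uniformly from $V$ and then $w$ uniformly from the class of $v$. Note that $w$ is also uniform in $V$. We write $\E'$ for the average over linked pairs. The density of this distribution with respect to the uniform one on $V^2$ has mean square $q$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:transfer}
\E' f\le(q\,\E f)^{1/2}\qquad\text{for every } f:V^2\to[0,1].
\end{equation}

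The idea of classifying vertices by means of triangles through one fixed vertex is due to Suk \cite{suk}.

\begin{lemma}\label{lm:classes}
There is a constant $C_0$ such that, for $0<\eta<1/2$, the set $V$ has a partition into $q\le\exp(C_0\eta^{-4})$ classes, each of size at most $\lceil\eta n\rceil$, with
\[
\E'\big(n^2/4-s(v,w)\big)^+=O\big((\eta+q/n)n^2\big).
\]
\end{lemma}

\begin{proof}
Fix a vertex $p$ and let $h_v(x)=\sum_yJ(vy,px)$. We first show that, for distinct $v,w,p$,
\begin{equation}\label{eq:h}
s(v,w)\ge\frac{n^2}4-\sum_x|h_v(x)-h_w(x)|-O(n).
\end{equation}
Let $x,y$ be two further vertices. Lemma \ref{lm:four}(2) gives $2J(vx,wy)=\rho_v(w,x,y)-\lambda_x(vwy)$. Following the edge $px$ across the triangle $vwy$ gives
\[
\lambda_x(vwy)-\lambda_p(vwy)=2\big(J(vw,px)+J(wy,px)-J(vy,px)\big).
\]
Suppose $x$ comes $j(x)$ steps after $w$ in the rotation at $v$. Combining these two equations and summing over $y$ yields
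\[
\sum_yJ(vx,wy)=c-j(x)-nJ(vw,px)+h_v(x)-h_w(x)+O(1),
\]
where $c$ does not depend on $x$. The number $|c-j(x)-nJ(vw,px)|$ is at least the distance from $c-j(x)$ to $n\mathbb Z$. The $j(x)$ are $n-3$ distinct residues modulo $n$, so these distances sum to at least $n^2/4-O(n)$. This proves (\ref{eq:h}).

It remains to find few classes within which the functions $h_v$ are close. Let $m=\lceil\eta^{-5/4}\rceil$ and $e_1,\dots,e_m\in V^2$. As $x$ varies, the vector $(J(e_i,px))_{i\le m}$ takes $O(m^3)$ values. To see this, ignore those $e_i$ that are loops or contain $p$, and those $x$ that are $p$ or an end of some $e_i$. By Lemma \ref{lm:four}(2), the vector is determined by two things. One is the face containing $x$ in the union of the triangles spanned by $p$ and the $e_i$; as $D$ is good, there are $O(m^2)$ faces. The other is the position of $x$ among the ends of the $e_i$ in the rotation at $p$; there are $O(m)$ positions.

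Choose $x,e_1,\dots,e_m$ independently and uniformly. Given the $e_i$, the entropy of the vector is $O(\log m)$. By the chain rule, we may fix an index $i$ and values of $e_1,\dots,e_{i-1}$ so that $J(e_i,px)$, given $e_i$ and the first $i-1$ coordinates, has conditional entropy $O((\log m)/m)=O(\eta)$.

These $i-1$ coordinates divide $V$ into $O(m^3)$ cells. Let $J^*(e,x)$ be a most frequent value of $J(e,px')$ as $x'$ ranges over the cell of $x$. A distribution whose largest probability is $\pi$ has entropy at least $-\log\pi\ge1-\pi$. Hence $J^*(e,x)\ne J(e,px)$ for only $O(\eta n^3)$ pairs $(e,x)$. The functions $h_v^*(x)=\sum_yJ^*(vy,x)$ are constant on cells, and
\begin{equation}\label{eq:hstar}
\E\sum_x|h_v(x)-h_v^*(x)|=O(\eta n^2).
\end{equation}

Put $v$ and $w$ in the same class if $\lfloor h_v^*/(\eta n)\rfloor$ and $\lfloor h_w^*/(\eta n)\rfloor$ are the same function. There are at most $(2/\eta+2)^{O(m^3)}=\exp(O(\eta^{-4}))$ classes. Splitting them into pieces of size at most $\lceil\eta n\rceil$ adds at most $1/\eta$ more. For a linked pair, the probability that $v,w,p$ are not distinct is at most $(q+2)/n$. The lemma now follows from (\ref{eq:h}) and (\ref{eq:hstar}).
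\end{proof}

\section{Counting skew crossings}\label{sec:rank}

We use the framework of OpenAI's proof of Zarankiewicz's conjecture \cite{zar}. The linear map $\beta$ below, parts (1) and (2) of Lemma \ref{lm:rank}, and the passage to graphs of linear maps come from that paper. The first conclusion of Lemma \ref{lm:spaces} is a form of its subspace inequality. We also need Lemma \ref{lm:rank}(3) and the second conclusion of Lemma \ref{lm:spaces}, and we give full proofs.

Let $t_x$, $x\in V$, be independent indeterminates, let $\mathbb F$ be the field they generate over $\mathbb Q$, and put $\kappa_x=\prod_{y\ne x}(t_x-t_y)^{-1}$. Let $\mathcal P$ be the space of polynomials over $\mathbb F$ in two variables, with degree at most $k-2$ in each. Its dimension is
\[
\ell=(k-1)^2=n^2/4-O(n).
\]
For an integer matrix $A$ indexed by $V\times V$, define a bilinear form on $\mathcal P$ by
\[
\beta(A)(P,Q)=\sum_{x,y}\kappa_x\kappa_y(t_x-t_y)A(x,y)P(t_x,t_y)Q(t_x,t_y).
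\]
We write $\rk(A)$ for the rank of $\beta(A)$.

A partition of $V$ into pairs $\{x_i,x_i'\}$, $1\le i\le k$, determines $k(k-1)$ \emph{blocks} $\{x_i,x_i'\}\times\{x_j,x_j'\}$, with $i\ne j$. The \emph{alternating sum} of $A$ on this block is
\[
A_{ij}=A(x_i,x_j)-A(x_i',x_j)-A(x_i,x_j')+A(x_i',x_j').
\]

\begin{lemma}\label{lm:rank}
For every integer matrix $A$:
\begin{enumerate}
\item if $A(x,y)$ depends only on $x$ or only on $y$, then $\beta(A)=0$;
\item $\rk(A)$ is at most the number of nonzero entries of $A$; and
\item for any partition of $V$ into pairs, at most $\rk(A)+2n$ blocks have $A_{ij}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lagrange interpolation shows that $\sum_x\kappa_xg(t_x)=0$ whenever $\deg g\le n-2$. This gives (1). Each entry of $A$ contributes a form of rank at most 1, which gives (2).

For (3), write $\beta(A)$ in the monomial basis, substitute $t_{x_i}=i$ and $t_{x_i'}=i+\tau$, multiply by $\tau^2$, and let $\tau\to0$. The rank does not increase. With $c_i=\prod_{j\ne i}(i-j)^2$, we have $\tau\kappa_{x_i}\to-1/c_i$ and $\tau\kappa_{x_i'}\to1/c_i$. The limit is therefore the form
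\[
\sum_{i\ne j}\frac{(i-j)A_{ij}}{c_ic_j}\,P(i,j)Q(i,j).
\]
On the polynomials of degree at most $k-1$ in each variable, the $k^2$ evaluations at the points $(i,j)$ are independent. On that larger space, the rank of this form is the number of nonzero $A_{ij}$. Restricting to a subspace of codimension $2k-1$ lowers the rank by less than $2n$.
\end{proof}

The proof of the next lemma uses the standard filtration of Harder and Narasimhan \cite{hn}.

\begin{lemma}\label{lm:spaces}
Let $L_v$ and $M_v$, $v\in V$, be subspaces of a space of dimension $2\ell$, with $\dim(L_v\cap M_v)\le\theta$ for all $v$. Let $\gamma=\ell/2+\theta-\E\dim(L_v\cap M_w)$. Then $\gamma\ge0$ and, for every subspace $W$,
\[
\E\dim(L_v\cap W)\le\tfrac12\dim W+\sqrt{2\ell\gamma}.
\]
\end{lemma}

\begin{proof}
Put $\psi(W)=\E\dim(L_v\cap W)$. Since $(L_v\cap U)+(L_v\cap W)\subseteq L_v\cap(U+W)$,
\begin{equation}\label{eq:super}
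\psi(U)+\psi(W)\le\psi(U+W)+\psi(U\cap W).
\end{equation}
Starting from $W_0=0$, choose $W_i\supsetneq W_{i-1}$ to maximize
\[
p_i=\frac{\psi(W_i)-\psi(W_{i-1})}{d_i},\qquad\text{where } d_i=\dim W_i-\dim W_{i-1},
\]
until $W_r$ is the whole space. As $W_{i+1}$ was a candidate for $W_i$, we have $1\ge p_1\ge\dots\ge p_r\ge0$. Set $p_{r+1}=0$.

Given $W$, let $m_i=\dim(W\cap W_i)$. Apply (\ref{eq:super}) to $W\cap W_i$ and $W_{i-1}$. By the choice of $W_i$, it gives $\psi(W\cap W_i)-\psi(W\cap W_{i-1})\le p_i(m_i-m_{i-1})$. Therefore
\begin{equation}\label{eq:hn}
\psi(W)\le\sum_ip_i(m_i-m_{i-1})=\sum_i(p_i-p_{i+1})m_i .
\end{equation}
For $W=M_w$ we have $m_i\le\dim W_i-\dim(L_w\cap W_i)+\theta$. Averaging over $w$ gives
\[
\E\,\psi(M_w)\le\sum_ip_i(1-p_i)d_i+\theta=\frac\ell2+\theta-\sum_i\big(p_i-\tfrac12\big)^2d_i .
\]
Thus $\sum_i(p_i-\frac12)^2d_i\le\gamma$. For general $W$ we have $0\le m_i-m_{i-1}\le d_i$, so (\ref{eq:hn}) gives $\psi(W)-\frac12\dim W\le\sum_i|p_i-\frac12|d_i\le\sqrt{2\ell\gamma}$.
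\end{proof}

From now on, let $\zeta=\zeta(D)=\delta(D)/n^4+1/n$. By Theorem \ref{th:hill}, $\zeta\ge1/n$. Since $\crn(D)\le\binom n4$, also $\zeta<1/2$.

\begin{theorem}\label{th:skew}
The drawing $D$ has $O\big(n^4(\log(1/\zeta))^{-1/4}\big)$ skew crossings.
\end{theorem}

\begin{proof}
We may assume that $\zeta$ is small. For each $v$, order $V$ linearly by putting $v$ first and then following the rotation at $v$. Let $T_v(x,y)$ be $1$, $0$, or $-1$ according as $x$ precedes, equals, or follows $y$. For distinct vertices, $\rho_v(x,y,z)=T_v(x,y)+T_v(y,z)+T_v(z,x)$. Define matrices
\[
S_v(x,y)=-T_x(v,y)-T_y(v,x),\qquad F_v=S_v+T_v,\qquad G_v=S_v-T_v .
\]
Expanding (\ref{eq:J}) shows that, for distinct $v,w,x,y$,
\begin{equation}\label{eq:FG}
4J(vx,wy)=F_v(x,y)-G_w(x,y)+f_{vw}(x)+g_{vw}(y),
\end{equation}
where $f_{vw}$ and $g_{vw}$ are bounded integer functions. By Lemma \ref{lm:rank}(1) and (2),
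\begin{equation}\label{eq:upper}
\rk(F_v-G_w)\le s(v,w)+O(n)\qquad(v\ne w).
\end{equation}

Let $s^-(v,w)$ be the number of pairs $(x,y)$ with $J(vx,wy)\sigma_v(x,y)=-1$. There are at most $n^2\,\E s^-$ skew crossings, so it suffices to bound $\E s^-$.

Fix $v$, and pair the vertices in positions $i$ and $i+k$ of its linear order. On each block, the values of $\sigma_v$ follow the signs of the alternating sum, up to a common sign, provided the block avoids $v$. The alternating sum of $T_v$ is $2$ if $i<j$ and $-2$ if $i>j$. In either case $\sum\sigma_vT_v=2$ on a block avoiding $v$. Lemma \ref{lm:rank}(3) gives
\begin{equation}\label{eq:diag}
\rk(F_v-G_v)=\rk(2T_v)\ge\ell-2n .
\end{equation}
Now let $w\ne v$. Since $G_w-G_v=2T_v-(F_v-G_w)$, Equation (\ref{eq:FG}) shows that, on a block avoiding $v$ and $w$,
\[
\sum\sigma_v(x,y)\,(G_w-G_v)(x,y)=4-4\sum\sigma_v(x,y)J(vx,wy).
\]
This vanishes only if the block contains a pair with $\sigma_v(x,y)J(vx,wy)=1$. There are $s(v,w)-s^-(v,w)$ such pairs. Lemma \ref{lm:rank}(3) therefore gives
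\begin{equation}\label{eq:minus}
s^-(v,w)\le s(v,w)+\rk(G_v-G_w)-n^2/4+O(n)\qquad(v\ne w).
\end{equation}

Regard $\beta(F_v)$ and $\beta(G_v)$ as maps $\mathcal P\to\mathcal P^*$, and let $L_v,M_v\subseteq\mathcal P\oplus\mathcal P^*$ be their graphs. Then $\dim(L_v\cap M_w)=\ell-\rk(F_v-G_w)$. By (\ref{eq:diag}), Lemma \ref{lm:spaces} applies with $\theta=2n$, and
\[
0\le\gamma=\E\rk(F_v-G_w)-\ell/2+2n .
\]
On the other hand, $\E s=8\crn(D)/n^2\le\ell/2+O(\zeta n^2)$. Together with (\ref{eq:upper}), these give
\begin{equation}\label{eq:tight}
\gamma=O(\zeta n^2),\qquad \E\,|s(v,w)-\rk(F_v-G_w)|=O(\zeta n^2).
\end{equation}

We now bring in a third vertex. The quantity
\begin{align*}
\Delta(v,w,z)={}&\dim\big(L_v\cap(M_w+M_z)\big)+\dim(L_v\cap M_w\cap M_z)\\
&-\dim(L_v\cap M_w)-\dim(L_v\cap M_z)
\end{align*}
is nonnegative, as in (\ref{eq:super}). The dimensions of $M_w+M_z$ and $M_w\cap M_z$ add up to $2\ell$. Applying Lemma \ref{lm:spaces} to both spaces gives
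\[
\E\Delta\le\ell+2\sqrt{2\ell\gamma}-2(\ell/2+2n-\gamma)=O(\zeta^{1/2}n^2).
\]
Also, $M_w+M_z$ has dimension $\ell+\rk(G_w-G_z)$, so it meets $L_v$ in dimension at least $\rk(G_w-G_z)$. Hence
\[
\Delta(v,w,z)\ge\rk(F_v-G_w)+\rk(F_v-G_z)+\rk(G_w-G_z)-2\ell .
\]
Using (\ref{eq:tight}), we conclude that
\begin{equation}\label{eq:triple}
\E\big(s(v,w)+s(v,z)+\rk(G_w-G_z)-n^2/2\big)^+=O(\zeta^{1/2}n^2).
\end{equation}

Finally, apply Lemma \ref{lm:classes} with $\eta$ defined by $\exp(C_0\eta^{-4})=\zeta^{-1/4}$. Then $q/n\le\zeta^{3/4}$. Let $(v,w)$ be a linked pair and let $z$ be independent and uniform. By (\ref{eq:transfer}), the average in (\ref{eq:triple}) under this distribution is $O(\zeta^{1/8}n^2)=O(\eta n^2)$. The average of $s(v,w)$ is now at least $n^2/4-O(\eta n^2)$, while each of $(v,z)$ and $(w,z)$ is still uniform in $V^2$. It follows that
\[
\E\big(s(w,z)+\rk(G_w-G_z)\big)\le n^2/4+O(\eta n^2).
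\]
By (\ref{eq:minus}), $\E s^-=O(\eta n^2)$, as required.
\end{proof}

\section{Finding skew crossings from mixed triangles}\label{sec:mixed}

In this section we show that many mixed triangles force many skew crossings. The argument uses only Lemma \ref{lm:four} and counting.

Call a sequence $(b;a,c,a',c')$ of five distinct vertices a \emph{fan} if:
\begin{enumerate}
\item $a,c,a',c'$ occur in this cyclic order in the rotation at $b$;
\item in each of the triangles $abc$ and $abc'$, the signs at $a$ and $b$ differ; and
\item in the triangle $bca'$, the signs at $b$ and $c$ differ.
\end{enumerate}

\begin{lemma}\label{lm:twofans}
If $(b;a,c,a',c')$ and $(b';a,c,a',c')$ are fans and $b\ne b'$, then these six vertices span a skew crossing.
\end{lemma}

\begin{proof}
Let $(x,y)$ run through $(a,c)$, $(c,a')$, $(a',c')$, and $(c',a)$. Three of the four values $\rho_b(b',x,y)$ are $1$ and one is $-1$. The same holds for $\rho_{b'}(b,x,y)$. Lemma \ref{lm:four}(3) gives
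\[
\sum_{(x,y)}\big(J(bx,b'y)-J(by,b'x)\big)=2 .
\]
Each summand has absolute value at most 1, so one other than that of $(a',c')$ is nonzero. Thus, for some $(x,y)\in\{(a,c),(a,c'),(c,a')\}$, either $bx$ crosses $b'y$ or $b'x$ crosses $by$. In the first case the signs of $bxy$ at $b$ and $x$ differ, so the crossing is skew by (\ref{eq:straight}). The second case is symmetric.
\end{proof}

To find fans, define, for distinct vertices $a$ and $b$,
\begin{align*}
X(a,b)&=\{x:\sigma_a(b,x)=1,\ \sigma_b(x,a)=-1\},\\
Y(a,b)&=\{y:\sigma_a(b,y)=-1,\ \sigma_b(y,a)=1\}.
\end{align*}
Exactly $k-1$ vertices $x$ have $\sigma_a(b,x)=1$, and exactly $k-1$ have $\sigma_b(x,a)=1$. Hence $|X(a,b)|=|Y(a,b)|$. Every mixed triangle can be labelled $abc$ so that its signs at $a,b,c$ are $1,-1,1$. Then $c\in X(a,b)$ and $a\in Y(b,c)$.

\begin{lemma}\label{lm:fan}
Let $abc$ be a mixed triangle labelled in this way. Let $a'\in X(b,c)$ and $c'\in Y(a,b)$ be distinct, and suppose $a,b,c,a',c'$ span no skew crossing.
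\begin{enumerate}
\item One of $(a,c,a',c')$ and $(a,c,c',a')$ is the cyclic order of these four vertices at $b$.
\item If $a'\notin Y(a,b)$ and $c'\notin X(b,c)$, then $(b;a,c,a',c')$ is a fan.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in X(a,b)$ and $y\in Y(a,b)$, then $\rho_a(b,x,y)=\rho_b(a,x,y)=1$. By Lemma \ref{lm:four}(3), either $J(ax,by)=1$ or $J(ay,bx)=-1$. Take $x=c$ and $y=c'$. The signs of $abc$ at $b$ and $c$ differ, so (\ref{eq:straight}) rules out the second alternative. The same argument for the pair $(b,c)$, with $x=a'$ and $y=a$, gives $J(ba',ca)=1$. Thus
\begin{equation}\label{eq:two}
J(ac,ba')=J(ac,bc')=1 .
\end{equation}
By Lemma \ref{lm:four}(1), for $y\in\{a',c'\}$ we have
\begin{equation}\label{eq:rot}
\rho_a(b,c,y)=\rho_b(a,c,y)=\rho_c(a,b,y)=\rho_y(a,b,c)=1 .
\end{equation}
This proves (1).

For (2), only the cyclic order at $b$ needs checking. Equations (\ref{eq:straight}) and (\ref{eq:two}) give $\sigma_b(a',a)=\sigma_b(c,c')=1$. Since $a'\notin Y(a,b)$ and $c'\notin X(b,c)$, it follows that $\sigma_a(b,a')=1$ and $\sigma_c(b,c')=-1$. The choice of $a'$ and $c'$ gives $\sigma_a(b,c')=-1$ and $\sigma_c(b,a')=1$. With (\ref{eq:rot}), these show that the cyclic order at $a$ is $(b,c,a',c')$ and that at $c$ is $(b,a',c',a)$.

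By Lemma \ref{lm:four}(3), either $J(aa',cc')=1$ or $J(ac',ca')=-1$. The latter would give $\sigma_a(c',c)=1$ by (\ref{eq:straight}), whereas (\ref{eq:two}) gives $\sigma_a(c,c')=1$. Therefore $J(aa',cc')=1$, and so $\rho_{a'}(a,c,c')=\rho_{c'}(a,c,a')=1$. By (\ref{eq:rot}), the cyclic order at $a'$ is $(a,b,c,c')$ and that at $c'$ is $(a,b,c,a')$.

Now Lemma \ref{lm:four}(1), applied to $a,b,a',c'$, says that
\[
\rho_a(b,a',c')\,\rho_b(a,c',a')\,\rho_{a'}(a,b,c')\,\rho_{c'}(a,a',b)=1 .
\]
The first and third factors are $1$, and the fourth is $-1$. Hence $\rho_b(a,a',c')=1$, and (1) completes the proof.
\end{proof}

\begin{theorem}\label{th:mixed}
If $D$ has $\varepsilon n^3$ mixed triangles and $\omega n^4$ skew crossings, then $\varepsilon^6=O(\omega+n^{-2})$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon^3n$ is larger than a suitable constant and that $\omega/\varepsilon^3$ is smaller than a suitable constant.

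Label the mixed triangles as above. At most $\varepsilon n^3/4$ of them have $|X(a,b)|<\varepsilon n/4$, and at most $\varepsilon n^3/4$ have $|Y(b,c)|<\varepsilon n/4$. For each of the others, both $Y(a,b)$ and $X(b,c)$ have at least $\varepsilon n/4$ elements. If their intersection has at least $\varepsilon n/8$ elements, choose distinct $a'$ and $c'$ in it. Otherwise, choose $a'\in X(b,c)\setminus Y(a,b)$ and $c'\in Y(a,b)\setminus X(b,c)$.

This gives $\Omega(\varepsilon^3n^5)$ sequences, of which $O(\omega n^5)$ span a skew crossing. By Lemma \ref{lm:fan}, each of the rest is a fan, after possibly exchanging $a'$ and $c'$ in the first case. Thus the number $N$ of fans is $\Omega(\varepsilon^3n^5)$.

By the Cauchy--Schwarz inequality, at least $N^2/n^4-N=\Omega(\varepsilon^6n^6)$ ordered pairs of fans differ in exactly their first vertex. By Lemma \ref{lm:twofans}, there are only $O(\omega n^6)$ such pairs.
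\end{proof}

\section{Drawings having few mixed triangles}\label{sec:end}

We need one upper bound, which applies to both drawings and chirotopes. For a chirotope $\chi$, let $\rho_v$ be the cyclic order of the vectors $u_x$ belonging to $v$. Let $J(ab,cd)$ be the common value in (\ref{eq:chicross}) if $ab$ and $cd$ cross, and zero otherwise. On any four elements, $\chi$ is realized by vectors in $\mathbb R^3$: take a basis and a suitable signed sum of its members. The corresponding geodesic drawing of $K_4$ has these values of $\rho$ and $J$. Therefore (\ref{eq:J}) also holds for chirotopes.

\begin{lemma}\label{lm:converse}
For a drawing or a chirotope, and any alternating map $\varphi:V^3\to[-1,1]$,
\[
\sum_{v,w,x,y}J(vx,wy)\varphi(v,x,y)\le\frac{n^4}8+\frac34\,nB(\varphi)+O(n^3).
\]
\end{lemma}

\begin{proof}
Multiply (\ref{eq:J}) by $\varphi(v,x,y)$ and sum. As $\varphi$ is invariant under cyclic shifts, the second and third terms cancel. The first contributes at most $\sum_{v,x,y}|\Lambda_v(x,y)|=n^4/2+O(n^3)$. In the fourth, write $\rho_w(v,x,y)=T_w(v,x)+T_w(x,y)+T_w(y,v)$ as before. This shows that it contributes at most $3nB(\varphi)+O(n^3)$.
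\end{proof}

In the two proofs below we may assume that $n$ is even. Indeed, deleting a vertex removes $O(n^3)$ crossings and $O(n^4)$ $K_5$'s, and increases $\zeta$ by at most a constant factor. It changes each $\Lambda_v(x,y)$ by at most 1, so it changes the number of mixed triangles by $O(n^2)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
If there are at least $\varepsilon n^3$ mixed triangles, then Theorems \ref{th:skew} and \ref{th:mixed} give $\varepsilon^6=O((\log(1/\zeta))^{-1/4})$. Terms of order $1/n$ are absorbed here because $\zeta\ge1/n$. Thus $\zeta\ge\exp(-C\varepsilon^{-24})$, which is (1).

For (2), it suffices by Theorem \ref{th:skew} to show that a non-convex $K_5$ contains a skew crossing. Let $abc$ be a triangle for which both sides fail. The other two vertices $x$ and $y$ are then on opposite sides, and each has an edge to a corner that crosses the opposite edge of the triangle. If, say, $cx$ crosses $ab$, then Lemma \ref{lm:four}(2) gives $J(ab,cx)=\lambda_x(abc)$. If this crossing is not skew, then (\ref{eq:straight}) shows that two of the three signs of $abc$ equal $-\lambda_x(abc)$. The same statement cannot also hold for $y$.

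For (3), we first show that a crossing $(ab,cd)$ whose four vertices span no mixed triangle is not skew. By reflection we may assume $J(ab,cd)=1$, and by symmetry it suffices to prove $\sigma_a(b,d)=1$. The cyclic order at $a$ is $(c,b,d)$, and that at $c$ is $(b,d,a)$. Suppose $\sigma_a(b,d)=-1$. Enlarging this angle gives $\sigma_a(c,d)=-1$, so $\sigma_c(d,a)=-1$. Enlarging again gives $\sigma_c(b,a)=-1$, so $\sigma_a(c,b)=-1$. Now two disjoint angles at $a$ each exceed a half-turn, a contradiction.

Let $\varphi(a,b,c)$ be the common sign of $abc$ if this triangle is not mixed, and zero otherwise. Since $\sum_z\sigma_x(y,z)=0$, we have $B(\varphi)\le6\varepsilon n^3$. All but $\varepsilon n^4$ crossings contribute 8 to the sum in Lemma \ref{lm:converse}, and the others contribute at least $-8$. Hence
\[
8\crn(D)-16\varepsilon n^4\le n^4/8+\tfrac92\varepsilon n^4+O(n^3).
\]
As $Z(n)=n^4/64-O(n^3)$, this proves (3).
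\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Statements (1) and (2) are equivalent by Theorems \ref{th:hill} and \ref{th:main}. Lemma \ref{lm:converse}, with $\varphi=\chi$, shows that a chirotope with $B(\chi)=o(n^3)$ has at most $Z(n)+o(n^4)$ crossing pairs. Thus (3) implies (1).

Now assume (1). In the notation of Theorem \ref{th:mixed}, both $\varepsilon$ and $\omega$ tend to zero. Apply Lemma \ref{lm:classes} with $\eta\to0$ so slowly that $q/n$, $q\omega$, and $\varepsilon q^3/\eta^3$ all tend to zero. Since $\E s^-\le8\omega n^2$, that lemma and (\ref{eq:transfer}) give
\begin{equation}\label{eq:linked}
\E'(s-2s^-)\ge n^2/4-o(n^2).
\end{equation}

We claim that $\sigma_v$ and $\sigma_w$ nearly agree for a linked pair. Let $v\ne w$, multiply (\ref{eq:FG}) by $\sigma_v(x,y)$, and sum. The matrix $\sigma_v$ is antisymmetric with zero row sums, so $S_v$, $S_w$, $f_{vw}$, and $g_{vw}$ contribute only $O(n)$. Moreover, for $x,y\ne w$, $\Lambda_w(x,y)$ is $nT_w(x,y)+O(1)$ plus a function of $x$ and a function of $y$, each of size $O(n)$. The same holds for $\Lambda_v$. Therefore
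\begin{align*}
4\big(s(v,w)-2s^-(v,w)\big)&=\frac1n\sum_{x,y}\sigma_v(x,y)\big(\Lambda_v(x,y)+\Lambda_w(x,y)\big)+O(n)\\
&=n^2-\frac2n\sum_{\sigma_v(x,y)\ne\sigma_w(x,y)}|\Lambda_w(x,y)|+O(n).
\end{align*}
By (\ref{eq:linked}), the last sum has average $o(n^3)$ over linked pairs. For each $\alpha>0$, only $O(\alpha n^2+n)$ pairs $(x,y)$ have $|\Lambda_w(x,y)|\le\alpha n$. Hence, on average over linked pairs, $\sigma_v$ and $\sigma_w$ differ in $o(n^2)$ entries.

Choose a uniform representative from each class, independently, and let $\hat v$ be the representative of the class of $v$. Call a class \emph{large} if it has at least $\eta n/q$ elements. With probability $1-o(1)$, three random vertices $v,x,y$ lie in distinct large classes. On this event, $(v,\hat v)$, $(x,\hat x)$, and $(y,\hat y)$ are distributed as three independent linked pairs restricted to the same event. Using the claim and (2) alternately, we find that, with probability $1-o(1)$,
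\[
\sigma_v(x,y)=\sigma_{\hat v}(x,y)=\sigma_x(y,\hat v)=\sigma_{\hat x}(y,\hat v)=\sigma_y(\hat v,\hat x)=\sigma_{\hat y}(\hat v,\hat x).
\]
The expected number of mixed triangles on representatives of large classes is at most $\varepsilon q^3/\eta^3=o(1)$. Fix the representatives so that there is no such triangle and the displayed equations fail for only $o(n^3)$ triples.

On the representatives of large classes, $\chi(a,b,c)=\sigma_a(b,c)$ is alternating. It is a chirotope, since each $\sigma_a$ is realized by the vertices of a regular $(n-1)$-gon. Any element $a$ of a chirotope can be duplicated by a lexicographic extension \cite[Section 7.2]{om}; this gives a chirotope with a new element $a'$ such that $\chi(a',x,y)=\chi(a,x,y)$ for all $x,y\notin\{a,a'\}$. Add each remaining vertex of a large class as a duplicate of its representative. Add every other vertex, including the deleted one if $n$ was odd, as a duplicate of any element.

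The resulting chirotope satisfies $\chi(v,x,y)=\sigma_v(x,y)$ for all but $o(n^3)$ triples, so $B(\chi)=o(n^3)$. A crossing of $D_n$ that is not skew and contains no exceptional triple satisfies (\ref{eq:chicross}). Thus all but $o(n^4)$ crossings of $D_n$ are crossings of $\chi$. Since $D_n$ has at least $Z(n)$ crossings and $\chi$ has at most $Z(n)+o(n^4)$, statement (3) follows.
\end{proof}

\section{Comments}

Theorem \ref{th:structure} implies that, if $\delta(D_n)=o(n^4)$ and $m$ is fixed, then almost every $K_m$ in $D_n$ has exactly the crossings of a chirotope. Together with Theorem \ref{th:main}(2), this is an asymptotic counterpart of the suggestion in \cite{amrs,ars} that drawings with the fewest crossings resemble spherical ones.

Our results concern large $n$. For small $n$, the lower bounds in Theorem \ref{th:main} add nothing to Theorem \ref{th:hill}. We also leave two questions open. The first is whether $\exp(-C\varepsilon^{-24})$ can be replaced by a constant times a power of $\varepsilon$. The number of classes in Lemma \ref{lm:classes} is the only loss in our argument that is not polynomial. The second is whether every drawing with $\delta(D)=o(n^4)$ differs in only $o(n^4)$ crossing pairs from one having exactly $Z(n)$ crossings.

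\end{document}
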